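\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\jac}{Jac}
\DeclareMathOperator{\im}{Im}

\title[An elementary proof of CR transversality]{An elementary proof of CR transversality for mappings between generic submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ebenfelt and Son that a holomorphic mapping of generic full rank between smooth generic submanifolds of $\C^N$ of equal dimension is CR transversal whenever the source is of finite type. The proof uses the definition of finite type, the Leibniz rule, and the additivity of degrees of polynomials. It needs no Segre mappings, normal coordinates, complexification, or unique factorization.
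\end{abstract}

\maketitle

\section{Introduction}

This note concerns the transversality of a holomorphic mapping that takes one generic submanifold of $\C^N$ into a second one of equal dimension. Let $H\colon(\C^N,p)\to(\C^N,p')$ be a holomorphic germ and $M'$ a generic submanifold containing $p'$. One calls $H$ \emph{CR transversal} to $M'$ at $p$ when
\begin{equation}\label{def}
T^{1,0}_{p'}M'+dH(T^{1,0}_p\C^N)=T^{1,0}_{p'}\C^N,
\end{equation}
where $T^{1,0}M'=\C TM'\cap T^{1,0}\C^N$. For hypersurfaces, \eqref{def} says that the normal component of $H$ has a nonzero normal derivative, as in the conclusion of the Hopf lemma. The remaining terminology is explained in Section~\ref{prelim}.

Suppose that $H$ sends a generic submanifold $M\ni p$ into $M'$, and that $\dim M=\dim M'$. For hypersurfaces, conditions ensuring \eqref{def} were given in \cite{BR90}, \cite{BHR95} and \cite{LM06}, among other papers. Ebenfelt and Rothschild \cite{ER06} proved \eqref{def} in any codimension for finite mappings into manifolds of finite type. They also raised questions about mappings whose Jacobian determinant $\jac H$ is merely not identically zero. Ebenfelt and Son answered these with the following result \cite[Theorem~1.1]{ES12}. (For mappings into spaces of higher dimension the situation is different; see \cite{BER07} and \cite{HZZ26}.)

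\begin{theorem}[Ebenfelt--Son]\label{main}
Let $H\colon(\C^N,p)\to(\C^N,p')$ be a holomorphic germ with $H(M)\subset M'$, where $M\ni p$ and $M'\ni p'$ are smooth generic submanifolds of $\C^N$ of equal dimension. If $M$ is of finite type at $p$ and $\jac H\not\equiv0$, then $H$ is CR transversal to $M'$ at $p$.
\end{theorem}

Neither hypothesis can be omitted. Constant mappings show this for the Jacobian, and the next example shows it for finite type.

\begin{example}
Let $M=M'=\{\im w=0\}\subset\C^2$ and $H(z,w)=(z,w^2)$. Then $H(M)\subset M'$ and $\jac H=2w$, but at $p=0$ both summands in \eqref{def} equal $\C\,\partial/\partial z$.
\end{example}

Our purpose is to give an elementary proof of Theorem~\ref{main}. The only earlier proof known to us is that of \cite{ES12}. It passes to formal normal coordinates and shows that, on the complexification of $M$, the determinant which detects transversality divides powers of $\jac H$ and of its conjugate. Unique factorization of power series then shows that, if transversality fails, $\jac H$ vanishes along iterated Segre mappings. The contradiction comes from the theorem of Baouendi, Ebenfelt and Rothschild \cite{BER96}, \cite{BER03} that finite type forces these mappings eventually to have generic rank $N$.

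We stay on $M$ and work with real defining functions, so that the determinant in question is a \emph{real-valued} factor of the CR function $\jac H|_M$ (Lemma~\ref{factor}). A comparison of degrees shows that, at a point of finite type, such a factor cannot vanish (Lemmas~\ref{word} and~\ref{real}). No result from the literature is needed. Finite type serves only to produce one nonzero derivative of the Jacobian, and what we actually prove is the following.

\begin{theorem}\label{general}
Let $H$, $M$ and $M'$ be as in the first sentence of Theorem~$\ref{main}$. Suppose that
\[
X_1\cdots X_r(\jac H|_M)(p)\neq0
\]
for some $r\geq0$ and some $X_1,\dots,X_r$, each of which is a CR vector field on $M$ or the conjugate of one. Then $H$ is CR transversal to $M'$ at $p$.
\end{theorem}

Theorem~\ref{general} is the counterpart, in terms of vector fields, of \cite[Lemma~3.5]{ES12}; what is new here is the proof. Several of its ingredients have precedents. The idea of dividing the Jacobian by the transversality determinant is due to Ebenfelt and Son, and our Lemma~\ref{factor} is a real version of \cite[Lemma~3.1]{ES12}. Merker \cite{Me08} used the bracket definition of finite type directly to reprove the theorem of Juhlin, Lamel and Meylan \cite{JLM08} that a real-valued formal meromorphic function on a manifold of finite type is constant. Shortest nonvanishing derivatives (the nonholonomic order) and products of exponentials of vector fields are standard tools of sub-Riemannian geometry \cite{Be96}. Finally, the last step in the proof of Lemma~\ref{real} is the degree argument which shows that the kernel of a locally nilpotent derivation of a domain is factorially closed \cite{Fr06}.

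Section~\ref{prelim} fixes notation and records two basic facts. Both theorems are proved in Section~\ref{proofs}, where we also note that the proof covers the formal setting of \cite{ES12}.

\section{Preliminaries}\label{prelim}

A general reference for the definitions below is \cite{BER99}. All objects are germs at $p$ or $p'$, and smooth means $C^\infty$. Functions and vector fields are smooth, and complex-valued unless stated otherwise.

A real submanifold $M\subset\C^N$ of codimension $d$ is \emph{generic} if it has real defining functions $\rho=(\rho_1,\dots,\rho_d)^{T}$ with $\partial\rho_1,\dots,\partial\rho_d$ linearly independent. Equivalently, $T_pM$ spans $\C^N$ over $\C$. The space $T^{1,0}_pM$ is the common kernel of the $\partial\rho_j(p)$ in $T^{1,0}_p\C^N$. A \emph{CR vector field} is a section of $T^{0,1}M=\overline{T^{1,0}M}$, and a \emph{CR function} is a function on $M$ annihilated by all such fields. Holomorphic functions restrict to CR functions. The manifold $M$ is of \emph{finite type} at $p$ if the CR vector fields, their conjugates, and the iterated brackets of all these span $\C T_pM$.

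By a \emph{word} of length $r\geq0$ we mean an operator $X_1\cdots X_r$ in which each letter $X_j$ is a CR vector field or the conjugate of one. The word of length $0$ is the identity.

\begin{lemma}\label{word}
Let $M$ be generic and of finite type at $p$, and let $h\not\equiv0$ be holomorphic near $p$. Then $W(h|_M)(p)\neq0$ for some word $W$.
\end{lemma}

\begin{proof}
Take $p=0$, parametrize $M$ by $\phi\colon(\R^{2N-d},0)\to(M,0)$, and let $h_m$, of degree $m$, be the lowest nonzero homogeneous term of $h$. Then
\[
h(\phi(t))=h_m(d\phi(0)t)+O(|t|^{m+1}).
\]
The polynomial $h_m$ does not vanish identically on $T_0M$, because $T_0M$ contains a complex basis of $\C^N$ and a polynomial vanishing on $\R^N$ is zero. Hence $\partial_t^\alpha(h\circ\phi)(0)\neq0$ for some $\alpha$.

By finite type, each $\partial/\partial t_j$ is, near $0$, a linear combination with smooth coefficients of letters and their iterated brackets. Expanding the brackets and absorbing each coefficient into the first letter, we write $\partial/\partial t_j$ as a finite sum of words. Thus $\partial_t^\alpha$ is a finite sum of words, and one of them has the required property.
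\end{proof}

We next recall the usual criterion for CR transversality (compare \cite{BER07}, \cite{ES12}). Let $H(M)\subset M'$, where $M$ and $M'$ are generic of codimension $d$ with real defining functions $\rho$ and $\rho'$. Since $\rho'\circ H$ is real and vanishes on $M$,
\begin{equation}\label{mapping}
\rho'\circ H=a\rho
\end{equation}
for a smooth \emph{real} $d\times d$ matrix $a$. We put
\[
\delta:=(\det a)|_M .
\]
As $H$ is holomorphic, applying $\partial$ to \eqref{mapping} gives
\begin{equation}\label{pullback}
H^*\partial\rho'_j=\sum_{k=1}^d a_{jk}\,\partial\rho_k\qquad\text{at points of }M,
\end{equation}
an identity between $(1,0)$-covectors of $\C^N$. Now \eqref{def} fails exactly when a nonzero $(1,0)$-covector at $p'$ annihilates both summands, that is, when a nontrivial linear combination of the $\partial\rho'_j(p')$ pulls back to zero at $p$. The $\partial\rho_k(p)$ are independent, so \eqref{pullback} yields
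\begin{equation}\label{criterion}
H\text{ is CR transversal to }M'\text{ at }p\iff\delta(p)\neq0 .
\end{equation}

\section{Proof of the main theorem}\label{proofs}

We keep the notation of Section~\ref{prelim}. The first lemma is a pointwise computation.

\begin{lemma}\label{factor}
There is a smooth function $\lambda$ on $M$ with $\jac H|_M=\delta\lambda$.
\end{lemma}

\begin{proof}
Write $dZ=dZ_1\wedge\dots\wedge dZ_N$. Since the $\partial\rho'_j$ are independent, there is a smooth $(N-d,0)$-form $\omega$ near $p'$ such that
\[
dZ=\partial\rho'_1\wedge\dots\wedge\partial\rho'_d\wedge\omega .
\]
Pulling back by $H$ and using \eqref{pullback}, we find at points of $M$ that
\[
(\jac H)\,dZ=\delta\;\partial\rho_1\wedge\dots\wedge\partial\rho_d\wedge H^*\omega .
\]
The wedge product on the right is a smooth $(N,0)$-form, so it equals $\lambda\,dZ$ with $\lambda$ smooth.
\end{proof}

The second lemma is the main point. It does not involve the mapping.

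\begin{lemma}\label{real}
Let $f$ be a CR function on $M$ such that $X_1\cdots X_rf(p)\neq0$ for some word $X_1\cdots X_r$. If $f=\delta\lambda$, where $\delta$ and $\lambda$ are any smooth functions with $\delta$ real-valued, then $\delta(p)\neq0$.
\end{lemma}

\begin{proof}
By the Leibniz rule, $X_1\cdots X_rf$ is a sum of products $(W'\delta)(W''\lambda)$, where $W'$ and $W''$ are words. Hence there is a word with
\[
Y_1\cdots Y_s\,\delta(p)\neq0 .
\]
Choose one of least length. We must show that $s=0$, so suppose that $s\geq1$. Because $\delta$ is real, we may replace all the $Y_j$ by their conjugates, and so we may assume that $Y_s$ is a CR vector field.

To each smooth function $u$ on $M$ associate the formal power series
\[
\widehat u(x,y)=\bigl(e^{x_1X_1}\cdots e^{x_rX_r}\,e^{y_1Y_1}\cdots e^{y_sY_s}u\bigr)(p)\in\C[[x,y]],
\]
whose coefficient of $x^\alpha y^\beta$ is
\[
\frac1{\alpha!\,\beta!}\bigl(X_1^{\alpha_1}\cdots X_r^{\alpha_r}Y_1^{\beta_1}\cdots Y_s^{\beta_s}u\bigr)(p).
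\]
The Leibniz rule says that each of the exponentials preserves products. Therefore $\widehat f=\widehat\delta\,\widehat\lambda$. Moreover:
\begin{enumerate}
\item[(i)] $\widehat f$ is nonzero, since it contains the monomial $x_1\cdots x_r$, and it does not involve $y_s$, since $Y_sf=0$;
\item[(ii)] $\widehat\delta$ contains the monomial $y_1\cdots y_s$, and it has no term of degree less than $s$, by the minimality of $s$.
\end{enumerate}
Let $P$, $Q$, $R$ be the lowest nonzero homogeneous parts of $\widehat f$, $\widehat\delta$, $\widehat\lambda$. These are nonzero polynomials with $P=QR$. Taking degrees in the variable $y_s$ and using (i) and (ii), we obtain
\[
0=\deg_{y_s}P=\deg_{y_s}Q+\deg_{y_s}R\geq1,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems~$\ref{main}$ and~$\ref{general}$]
The function $f=\jac H|_M$ is CR, and $Wf(p)\neq0$ for some word $W$. This is the hypothesis of Theorem~\ref{general}, and it follows from Lemma~\ref{word} in the case of Theorem~\ref{main}. By Lemma~\ref{factor}, $f=\delta\lambda$ with $\delta=(\det a)|_M$ real. Lemma~\ref{real} gives $\delta(p)\neq0$, and \eqref{criterion} completes the proof.
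\end{proof}

\begin{remark}
The proof applies equally to formal generic submanifolds and formal holomorphic mappings, with $p=p'=0$. Functions on $M$ are then elements of $\C[[Z,\bar Z]]/(\rho)\cong\C[[t]]$, evaluation at $p$ means taking the constant term, and identities at points of $M$ are read modulo $(\rho)$. Equation \eqref{mapping} is the definition of $H(M)\subset M'$, and $a$ may be replaced by its real part because $\rho$ and $\rho'$ are real. Nothing else changes. In particular, Theorem~\ref{main} holds for smooth CR mappings whose associated formal mapping at $p$ has nonzero Jacobian determinant.
\end{remark}

\begin{remark}
If one allows unique factorization in the ring of Taylor series on $M$ at $p$, as in \cite{ES12}, then Lemma~\ref{real} also follows from the classical observation that the prime factors of a first integral generate invariant ideals. Replace all functions by their Taylor series, and suppose that $\delta(p)=0$. Since $f\neq0$, the series $\delta$ is a nonzero nonunit and has a prime factor $q$. Write $f=q^kg$ with $k\geq1$ and $q\nmid g$. For a CR vector field $L$, the equation $Lf=0$ gives $kg\,Lq=-q\,Lg$, so $q\mid Lq$. The same argument applied to $\bar f=\delta\bar\lambda$ gives $q\mid\bar Lq$. Every word therefore preserves the proper ideal $(q)$, which contains $f$. Hence $Wf(p)=0$ for every word $W$, contrary to the hypothesis.
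\end{remark}

\begin{thebibliography}{BER99}

\bibitem[BER96]{BER96} M.~S. Baouendi, P. Ebenfelt and L.~P. Rothschild, \emph{Algebraicity of holomorphic mappings between real algebraic sets in $\C^n$}, Acta Math. \textbf{177} (1996), 225--273.

\bibitem[BER99]{BER99} M.~S. Baouendi, P. Ebenfelt and L.~P. Rothschild, \emph{Real Submanifolds in Complex Space and Their Mappings}, Princeton Math. Ser. 47, Princeton University Press, 1999.

\bibitem[BER03]{BER03} M.~S. Baouendi, P. Ebenfelt and L.~P. Rothschild, \emph{Dynamics of the Segre varieties of a real submanifold in complex space}, J. Algebraic Geom. \textbf{12} (2003), 81--106.

\bibitem[BER07]{BER07} M.~S. Baouendi, P. Ebenfelt and L.~P. Rothschild, \emph{Transversality of holomorphic mappings between real hypersurfaces in different dimensions}, Comm. Anal. Geom. \textbf{15} (2007), 589--611.

\bibitem[BHR95]{BHR95} M.~S. Baouendi, X. Huang and L.~P. Rothschild, \emph{Nonvanishing of the differential of holomorphic mappings at boundary points}, Math. Res. Lett. \textbf{2} (1995), 737--750.

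\bibitem[BR90]{BR90} M.~S. Baouendi and L.~P. Rothschild, \emph{Geometric properties of mappings between hypersurfaces in complex space}, J. Differential Geom. \textbf{31} (1990), 473--499.

\bibitem[Be96]{Be96} A. Bella\"{\i}che, \emph{The tangent space in sub-Riemannian geometry}, in: Sub-Riemannian Geometry, Progr. Math. 144, Birkh\"auser, 1996, 1--78.

\bibitem[ER06]{ER06} P. Ebenfelt and L.~P. Rothschild, \emph{Transversality of CR mappings}, Amer. J. Math. \textbf{128} (2006), 1313--1343.

\bibitem[ES12]{ES12} P. Ebenfelt and D.~N. Son, \emph{CR transversality of holomorphic mappings between generic submanifolds in complex spaces}, Proc. Amer. Math. Soc. \textbf{140} (2012), 1729--1738. Statement numbers refer to arXiv:1006.0541.

\bibitem[Fr06]{Fr06} G. Freudenburg, \emph{Algebraic Theory of Locally Nilpotent Derivations}, Encyclopaedia Math. Sci. 136, Springer, 2006.

\bibitem[HZZ26]{HZZ26} X. Huang, Y. Zhang and W. Zhu, \emph{A Hopf lemma for holomorphic maps into hyperquadrics}, arXiv:2609.03316.

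\bibitem[JLM08]{JLM08} R. Juhlin, B. Lamel and F. Meylan, \emph{Formal meromorphic functions on manifolds of finite type}, arXiv:0803.2103.

\bibitem[LM06]{LM06} B. Lamel and N. Mir, \emph{Remarks on the rank properties of formal CR maps}, Sci. China Ser. A \textbf{49} (2006), 1477--1490.

\bibitem[Me08]{Me08} J. Merker, \emph{Note on constancy of some formal meromorphic maps}, arXiv:0803.2853.

\end{thebibliography}

\end{document}
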